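\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal{G}}
\begin{document}
\title{\bf Closed continuation formula for real-time $n$-point functions and exact criterion of two-point function reduction in a finite temperature NJL model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express every real-time thermal $n$-point function as a finite sum of analytic continuations of the imaginary-time function. The coefficients are explicit products of Bose and Fermi distributions, and no spectral integral occurs. The formula is non-perturbative. It holds for all $n$, for both statistics, with chemical potentials, for amputated functions and on contours with any number of time folds, at all energies for which no bosonic partial sum vanishes. From it we derive a necessary and sufficient condition for an $n$-point function to reduce to a function with fewer legs. The two-point function reduction of the NJL model in the fermion bubble approximation is the simplest case.
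\end{abstract}

\section{Introduction}
The collective modes of the Nambu--Jona-Lasinio (NJL) model [1] at finite temperature are poles of the four-fermion amputated function, which can be calculated with either imaginary or real time. Zhou [2] showed that in the fermion bubble approximation the real-time function can be handled as a $2\times2$ propagator. Its components in the $F\bar F$ and $RA$ bases [3,4] then agree with continuations of the imaginary-time result. That argument needs each pair of legs to meet at one vertex. A general diagram has cuts in every external energy and in all three channels, and the argument does not apply to it.

Much is known about the general problem. The three-point case [5] and the fully retarded and advanced $n$-point functions [6,7] have long been settled. For $n\geq4$ the other real-time components are not single continuations [8]. Taylor [9] expressed the fermionic four-point components through several continuations. Guerin [10,11] obtained such relations by following the imaginary parts along tree diagrams, and stated that every real-time $n$-point amplitude is a linear combination of continuations. (For Ref.~[10] we rely mainly on the accounts in Refs.~[11,13].) The most complete treatment is that of Ge, Halbinger, Lee, von Delft and Kugler [13], based on Ref.~[12]. It gives a procedure for arbitrary $n$, which passes through partial spectral functions, and carries it out for $n\leq4$. For out-of-time-order functions, Haehl {\it et al.} [14] expressed all Wightman functions through nested commutators. Chaudhuri, Chowdhury and Loganayagam [15] then gave spectral representations of contour-ordered functions for $n\leq4$. To our knowledge, no closed non-perturbative expression for the coefficients of the continuations has been given for general $n$.

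In this paper we will prove the following three results. 1) For every $n$ and any number of time folds, each real-time function is an explicit sum of continuations taken at the same real energies; see Eq.~(\ref{contour}) and, in the $RA$ basis, Eq.~(\ref{RA}). 2) The continuations in this sum form a basis for the functions left independent by the Kubo--Martin--Schwinger (KMS) condition. 3) The real-time functions on all contours reduce to those of fewer legs if and only if the imaginary-time function has no discontinuity that separates the legs being merged. These statements hold away from the energies at which a bosonic partial sum vanishes. Additional static terms can be supported there [13], and we do not calculate them.

Sect.~2 defines the real-time functions and the continuations. Sect.~3 proves the continuation formula. In Sect.~4 we transform it to the $RA$ basis and amputate it. Sect.~5 gives the criterion of reduction and applies it to the NJL model, and Sect.~6 contains our conclusions.

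\section{Real-time functions and continuations of the imaginary-time function}
Consider operators $O_j$, $j\in I=\{1,\dots,n\}$, $n\geq2$. We put $\eta_j=+1$ for a boson and $\eta_j=-1$ for a fermion, and the number of fermions is even. Spatial and internal labels are suppressed. The density matrix is proportional to $e^{-\beta K}$ with $K=H-\mu Q$. The operators evolve with $K$, so the energy $\omega_j=p_j^0-\mu_j$ is measured from the chemical potential. Every product of the $O_j$ is understood to include the sign of the permutation that restores its fermions to the order $1,\dots,n$. For $S\subseteq I$ we write $\omega_S=\sum_{j\in S}\omega_j$, and likewise for other additive variables. We define
\begin{equation}
x_j=\eta_je^{-\beta\omega_j},\qquad x_S=\prod_{j\in S}x_j,\qquad N_S=\frac{x_S}{1-x_S}.
\end{equation}
Thus $N_S$ is the Bose distribution, or minus the Fermi distribution, at the energy $\omega_S$. Energy conservation gives $x_I=1$. The sets $x_S=1$ with $\emptyset\neq S\neq I$ will be called the {\it static hyperplanes}. They are the hyperplanes $\omega_S=0$ for which $S$ contains an even number of fermions. We also put $I'=\{1,\dots,n-1\}$, and $\theta(\cdots)$ of a statement is $1$ if it is true and $0$ otherwise.

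To derive the basic relations we take a regularized system with finitely many states, such as the NJL model on a finite lattice. Let $T(S)$ be the time-ordered product of the $O_j(t_j)$ with $j\in S$. For an ordered partition $F=(S_1,\dots,S_p)$ of $I$ into nonempty blocks, define the distribution $T_F$ by
\begin{equation}
2\pi\delta(\omega_I)\,T_F(\omega)=\int d^nt\;e^{i\sum_j\omega_jt_j}\,\langle T(S_1)\cdots T(S_p)\rangle .
\end{equation}
The Fourier transform of $T(S)$ lowers the eigenvalue of $K$ by $\omega_S$. Cyclicity of the trace therefore gives the KMS condition in the form [16]
\begin{equation}
T_{(S_1,\dots,S_p)}=x_{S_p}\,T_{(S_p,S_1,\dots,S_{p-1})}.\label{KMS}
\end{equation}

A contour with $k$ folds has branches $a=1,\dots,2k$. Operators on odd branches are time-ordered, those on even branches are anti-time-ordered, and higher branches stand to the left. We denote by $G^{a_1\cdots a_n}(\omega)$ the function in which $O_j$ lies on branch $a_j$. The usual real-time formalism is $k=1$. We use the contour parameter $\sigma=0$; the choice $\sigma=\beta/2$ of Ref.~[2] only rescales the legs on branch 2. Writing $\theta(-u)=1-\theta(u)$ for each step function of an anti-time-ordered product $\bar T(S)$, we have
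\begin{equation}
(-1)^{|S|}\,\bar T(S)=\sum_{(S_1,\dots,S_p)}(-1)^p\,T(S_1)\cdots T(S_p),\label{antiT}
\end{equation}
where the sum is over the ordered partitions of $S$. Hence each $G^{a_1\cdots a_n}$ is a linear combination of the $T_F$. Conversely, each $T_F$ is a $G^{a_1\cdots a_n}$ with $k=n$, obtained by putting its blocks on odd branches.

We turn to imaginary time. For a permutation $\rho$ of $I$ write
\[
\langle O_{\rho_1}(t_{\rho_1})\cdots O_{\rho_n}(t_{\rho_n})\rangle=\int dw_\rho(\nu)\,e^{-i\sum_j\nu_jt_j},
\]
and let $\rho[m]=\{\rho_1,\dots,\rho_m\}$. For complex energies with $z_I=0$ define
\begin{equation}
\cG(z)=\sum_\rho\int dw_\rho(\nu)\prod_{m=1}^{n-1}\frac{i}{z_{\rho[m]}-\nu_{\rho[m]}}.\label{spec}
\end{equation}
We use the following result of Ref.~[12], also given in Eqs.~(13) and (14) of Ref.~[13]. At Matsubara frequencies $\Omega_j$ with $\Omega_I=0$ and no other vanishing partial sum,
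\[
\int_0^\beta d\tau_1\cdots d\tau_{n-1}\,e^{i\sum_{j<n}\Omega_j\tau_j}\,
\langle T_\tau\,O_1(-i\tau_1)\cdots O_{n-1}(-i\tau_{n-1})O_n(0)\rangle=i^{n-1}\cG(i\Omega).
\]
So $\cG(z)$ is, up to a constant phase, the continued imaginary-time function. Let $\epsilon$ be real, with $\epsilon_I=0$ and all other partial sums nonzero. By a {\it continuation} we mean the boundary value
\[
\cG_\epsilon(\omega)=\lim_{\lambda\to0^+}\cG(\omega+i\lambda\epsilon).
\]

In this limit the $m$-th factor in Eq.~(\ref{spec}) is a Fourier transform in $u_m=t_{\rho_m}-t_{\rho_{m+1}}$. It is the transform of $\theta(u_m)$ if $\epsilon_{\rho[m]}>0$, and of $\theta(u_m)-1$ if $\epsilon_{\rho[m]}<0$. Expand the product. The positions at which $-1$ is chosen cut $\rho$ into blocks, and the remaining step functions order each block in time. Summing over $\rho$, we obtain
\begin{equation}
\cG_\epsilon=\sum_{F=(S_1,\dots,S_p)}(-1)^{p-1}\,T_F\prod_{m=1}^{p-1}\theta\big(\epsilon_{S_1\cup\cdots\cup S_m}<0\big).\label{GRF}
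\end{equation}
This is the known identification of the continuations with generalized retarded functions [6,17].

From now on we use only the linear relations (\ref{KMS}), (\ref{antiT}) and (\ref{GRF}). They hold also for connected parts. They pass to any limit in which the $T_F$ converge as distributions, and to each order of an expansion in the coupling or in the inverse number of colors $1/N_c$. They are unchanged if all the functions are multiplied by one smooth function of the energies. Our results apply in all these cases. The task is to invert Eq.~(\ref{GRF}).

\section{Continuation formula for $n$-point functions on a general contour}
We will need only continuations whose imaginary parts have widely different sizes. Assign to each leg $j\in I'$ a positive integer $\ell_j$, its {\it level}, and let $\cG_\ell$ be the continuation with
\begin{equation}
\epsilon_j=(-1)^{\ell_j+1}\,n^{-\ell_j}\quad(j\in I'),\qquad\epsilon_n=-\epsilon_{I'}.
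\end{equation}
For nonempty $S\subseteq I'$, the sum $\epsilon_S$ is positive if the lowest level in $S$ is odd and negative if it is even.

Take arbitrary numbers $g_a(j)$, with $a=1,\dots,2k$ and $j\in I'$, and contract the first $n-1$ legs with them:
\begin{equation}
Z_r=\sum_{a_1,\dots,a_{n-1}}G^{a_1\cdots a_{n-1}r}\prod_{j\in I'}(-1)^{a_j+1}g_{a_j}(j),\qquad r=1,\dots,2k.\label{Z}
\end{equation}
Extend these numbers to all $m\geq1$ and form their differences,
\begin{equation}
g_{m+2k}(j)=x_j\,g_m(j),\qquad f_m(j)=g_m(j)-g_{m+1}(j).\label{gf}
\end{equation}
We will first prove that
\begin{equation}
Z_r=\sum_{\ell_1,\dots,\ell_{n-1}\geq r}\cG_\ell\prod_{j\in I'}f_{\ell_j}(j).\label{series}
\end{equation}

This series is to be read algebraically. We regard the $T_F$ with $n$ in the last block as independent symbols. By Eq.~(\ref{KMS}), every other $T_F$ is one of these symbols times a monomial in $x_1,\dots,x_{n-1}$. We treat $x_1,\dots,x_{n-1}$ as independent complex variables with $0<|x_j|<1$. Then $g_m$ decreases geometrically. Since $\cG_\ell$ takes finitely many values, the series converges absolutely. The restriction on the $x_j$ will be removed once the series has been summed.

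Introduce a letter $[S]$ for each nonempty $S\subseteq I$, and put $[\emptyset]=1$. Words are multiplied by concatenation, and a word with two overlapping letters is zero. This defines a finite-dimensional associative algebra. Let $\langle[S_1]\cdots[S_p]\rangle$ be $T_{(S_1,\dots,S_p)}$ if the letters cover $I$, and zero otherwise. With $g_m^S=\prod_{j\in S}g_m(j)$, define
\begin{equation}
E_m=\sum_{S\subseteq I'}g_m^S\,[S],\qquad E'_m=\sum_{S\subseteq I'}g_m^S\,[S\cup\{n\}].
\end{equation}
The inverse $E_m^{-1}=\sum_p(-1)^p(E_m-1)^p$ is a finite sum. By Eq.~(\ref{antiT}) it generates the products $(-1)^{|S|}\bar T(S)$, while $E_m^{-1}E'_mE_m^{-1}$ generates $(-1)^{|S|}\bar T(S\cup\{n\})$. We therefore set
\[
\begin{array}{lll}
X_m=E_m,&C_m=E'_m&\quad(m\ \mbox{odd}),\\[2pt]
X_m=E_m^{-1},&C_m=E_m^{-1}E'_mE_m^{-1}&\quad(m\ \mbox{even}),
\end{array}
\]
and Eq.~(\ref{Z}) becomes
\begin{equation}
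Z_r=\langle X_{2k}\cdots X_{r+1}\,C_r\,X_{r-1}\cdots X_1\rangle.\label{Zword}
\end{equation}

Now substitute Eq.~(\ref{GRF}) into the right-hand side of Eq.~(\ref{series}). Write each ordered partition as
\[
F=(A_1,\dots,A_p,\;S\cup\{n\},\;B_q,\dots,B_1),\qquad p,q\geq0 .
\]
It enters with the sign $(-1)^{p+q}$. Because $\epsilon_I=0$, the conditions in Eq.~(\ref{GRF}) say that the lowest level in each $A_1\cup\cdots\cup A_h$ is even, and that the lowest level in each $B_1\cup\cdots\cup B_h$ is odd. The levels in $S$ are unrestricted, and
\begin{equation}
\sum_{l\geq m}f_l(j)=g_m(j).\label{tel}
\end{equation}
The right-hand side of Eq.~(\ref{series}) thus factorizes as $\langle V_rE'_rU_r\rangle$. Here $V_m$ is the sum of the words $(-1)^p[A_1]\cdots[A_p]$. Each word is weighted by the product of $f_{\ell_j}(j)$ over its legs, summed over the levels $\ell_j\geq m$ that obey the condition on the $A$'s. The element $U_m$ is formed in the same way from the words $(-1)^q[B_q]\cdots[B_1]$.

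We calculate $V_m$ by asking where the level $m$ occurs. If $m$ is odd it cannot occur at all, so $V_m=V_{m+1}$. If $m$ is even, the terms without this level again give $V_{m+1}$. In any other term, let $A_h$ be the leftmost block containing a leg of level $m$. The blocks to its left form a term of $V_{m+1}$. The block $A_h$ has the weight $-(g_m^{A_h}-g_{m+1}^{A_h})$. The conditions on the blocks to its right hold automatically, so by Eq.~(\ref{tel}) these blocks sum to $E_m^{-1}$. Hence
\[
V_m=V_{m+1}\big[1-(E_m-E_{m+1})E_m^{-1}\big]=V_{m+1}E_{m+1}E_m^{-1}.
\]
The same argument applies to $U_m$, with left and right interchanged and with even and odd interchanged. Altogether,
\begin{equation}
\begin{array}{lll}
V_m=V_{m+1},&U_m=E_m^{-1}E_{m+1}U_{m+1}&\quad(m\ \mbox{odd}),\\[2pt]
V_m=V_{m+1}E_{m+1}E_m^{-1},&U_m=U_{m+1}&\quad(m\ \mbox{even}).
\end{array}\label{rec}
\end{equation}

Both $V_m$ and $U_m$ tend to $1$ as $m\to\infty$. Since $X_m-1$ decreases geometrically, the product $\Pi_m=\cdots X_{m+2}X_{m+1}X_m$ converges and is invertible. Iterating Eq.~(\ref{rec}) gives
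\[
\begin{array}{lll}
V_r=\Pi_{r+1},&U_r=\Pi_r^{-1}&\quad(r\ \mbox{odd}),\\[2pt]
V_r=\Pi_{r+1}E_r^{-1},&U_r=E_r^{-1}\Pi_r^{-1}&\quad(r\ \mbox{even}).
\end{array}
\]
In both cases
\begin{equation}
\langle V_rE'_rU_r\rangle=\langle\Pi_{r+1}C_r\Pi_r^{-1}\rangle
=\langle\Pi_{r+1}\,C_r\,X_{r-1}\cdots X_1\,\Pi_1^{-1}\rangle .
\end{equation}
Use the KMS condition (\ref{KMS}) to move $\Pi_1^{-1}$ to the left end. Every leg $j$ in it acquires a factor $x_j$, so by Eq.~(\ref{gf}) it becomes $\Pi_{2k+1}^{-1}$. Since $\Pi_{2k+1}^{-1}\Pi_{r+1}=X_{2k}\cdots X_{r+1}$, the result is the right-hand side of Eq.~(\ref{Zword}). This proves Eq.~(\ref{series}).

Next we sum the series. Write $\ell_j=c_j+2kq_j$ with $c_j\in\{1,\dots,2k\}$, so that $f_{\ell_j}(j)=f_{c_j}(j)\,x_j^{q_j}$. For given $c$, define signs and a total order of the legs by
\begin{equation}
s_j=(-1)^{c_j+1},\qquad j\prec l\iff c_j<c_l\ \mbox{ or }\ (c_j=c_l\ \mbox{and}\ j<l).\label{order}
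\end{equation}
List the legs of $I'$ as $\pi_1,\dots,\pi_{n-1}$ by increasing level, and by increasing label when levels are equal. The sign of $\epsilon_S$ is then the sign $s_j$ of the first member of $S$ in this list. Hence $\cG_\ell=\cG_{\pi,s}$, where
\begin{equation}
\cG_{\pi,s}\equiv\cG_\epsilon\quad\mbox{with}\quad\epsilon_{\pi_m}=s_{\pi_m}n^{-m},\quad\epsilon_n=-\epsilon_{I'}.\label{Gpi}
\end{equation}
A given list $\pi$ arises precisely when
\[
q_{\pi_1}\geq1-\theta(c_{\pi_1}\geq r),\qquad
q_{\pi_m}-q_{\pi_{m-1}}\geq1-\theta(\pi_{m-1}\prec\pi_m)\quad(m\geq2).
\]
Put $R_m=\{\pi_m,\dots,\pi_{n-1}\}$, so that $R_1=I'$. Then
\[
\prod_{j\in I'}x_j^{q_j}=x_{R_1}^{\,q_{\pi_1}}\prod_{m=2}^{n-1}x_{R_m}^{\,q_{\pi_m}-q_{\pi_{m-1}}}.
\]
The sum over the $q_j$ is a product of geometric series. Each gives $1+N_{R_m}$ if it starts at $0$, and $N_{R_m}$ if it starts at $1$. We arrive at
\begin{multline}
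Z_r=\sum_{c_1,\dots,c_{n-1}=1}^{2k}\ \prod_{j\in I'}f_{c_j}(j)\ \sum_\pi\cG_{\pi,s}\,
\big[N_{I'}+\theta(c_{\pi_1}\geq r)\big]\\
\times\prod_{m=2}^{n-1}\big[N_{R_m}+\theta(\pi_{m-1}\prec\pi_m)\big],\label{contour}
\end{multline}
where $\pi$ runs over the permutations of $I'$.

Multiply Eq.~(\ref{contour}) by $\prod_{\emptyset\neq S\subseteq I'}(1-x_S)$. The coefficient of each independent symbol $T_F$ is then a polynomial in the $x_j$ on both sides. The two polynomials agree on an open set, so they agree identically. We may now substitute the physical functions $x_j(\omega)$ and distributions $T_F(\omega)$. Therefore {\it Eq.~(\ref{contour}) holds as an identity of distributions outside the static hyperplanes, for every $n$ and $k$}. The choice $g_a(j)=(-1)^{a+1}\delta_{aa_j}$, $r=a_n$ gives $G^{a_1\cdots a_n}$ itself. Other choices, followed by a contraction of the index $r$, give the Keldysh or $F\bar F$ components.

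The continuations in Eq.~(\ref{contour}) are not redundant. Let $b_{n-1}$ be the number of ordered partitions of $I'$. The function $\cG_{\pi,s}$ depends only on $s_{\pi_1}$ and on the ordered partition of $I'$ into the maximal runs of equal sign in $\pi$. So at most $2b_{n-1}$ continuations occur. The independent symbols $T_F$ also number $2b_{n-1}$, because $n$ either forms the last block alone or joins the last block of an ordered partition of $I'$. Eq.~(\ref{GRF}) maps the symbols linearly to the continuations, and Eq.~(\ref{contour}) with $k=n$ supplies a left inverse. Thus {\it outside the static hyperplanes, the $2b_{n-1}$ continuations (\ref{Gpi}) are related to the independent $T_F$ by an invertible square matrix}. The KMS condition implies no relation among them, and it fixes the total coefficient of each uniquely. For $n=4$ and $n=5$ we use 26 of the 32 and 150 of the 370 continuations [8]. These numbers agree with the known numbers of independent generalized retarded functions [17].

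If the Wightman functions considered are integrable in the time differences, all the $T_F$ are continuous. The poles in Eq.~(\ref{contour}) then cancel, and the formula extends to the static hyperplanes by continuity. Without some such assumption the continuations do not determine the real-time functions there. For example, if $O_1=O_2$ is a conserved charge, both continuations vanish although the Wightman function is a nonzero constant.

Several ingredients of the above proof have precedents. The hierarchical continuations correspond to iterated retarded and advanced Steinmann arrows [17]. Inversion by an infinite ordered product is familiar from the $(1-q)$-transform of noncommutative symmetric functions [18]. The sorting of the levels is Stanley's method of $P$-partitions, and weights of the resulting type occur in the multi-parameter Klyachko idempotent [19] and in the commutator formula of Ref.~[14].

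\section{Transformation in the $RA$ basis of the $n$-point and amputated functions}
For $c_j\in\{1,\dots,2k\}$, $j\in I$, define
\begin{equation}
\hat G^{c_1\cdots c_n}=\sum_{a_1,\dots,a_n}G^{a_1\cdots a_n}\prod_{j=1}^n(-1)^{a_j+1}x_j^{\,\theta(a_j>c_j)}.\label{hat}
\end{equation}
For $k=1$ the two combinations on each leg are $O^{(1)}-xO^{(2)}$ and $O^{(1)}-O^{(2)}$. Up to normalization this is the $RA$ basis [3,4]. For $k>1$, vectors of this form were used in Ref.~[15]. The transformation of one leg has determinant $\pm(1-x_j)^{2k-1}$, so it is invertible outside the static hyperplanes. We extend the definitions (\ref{order}) to the leg $n$.

The first $n-1$ legs in Eq.~(\ref{hat}) correspond to $g_a(j)=x_j^{\theta(a>c_j)}$. Eq.~(\ref{gf}) then gives $f_a(j)=(1-x_j)\delta_{ac_j}$ for $1\leq a\leq2k$, and one term of the outer sum in Eq.~(\ref{contour}) survives. For the last leg put $c=c_{\pi_1}$. Since $N_{I'}=1/(x_n-1)$, we need
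\begin{align*}
L&=\sum_{r=1}^{2k}(-1)^{r+1}x_n^{\theta(r>c_n)}\big[N_{I'}+\theta(c\geq r)\big]\\
&=\sum_{r=1}^{2k}(-1)^{r+1}\,\frac{x_n^{\theta(r>c_n)+\theta(r\leq c)}-x_n}{x_n-1}.
\end{align*}
Here we have subtracted a constant, whose alternating sum is zero. The fraction equals $-1$ for $c<r\leq c_n$, equals $x_n$ for $c_n<r\leq c$, and vanishes otherwise. Hence $L=0$ if $s_{\pi_1}=s_n$. If $s_{\pi_1}=-s_n$, then
\[
L=-s_n\,x_n^{\theta(c>c_n)}=s_n(1-x_n)\big[N_{I'}+\theta(n\prec\pi_1)\big].
\]
With the convention $\pi_0=n$ we obtain, outside the static hyperplanes,
\begin{equation}
\boxed{\ \hat G^{c_1\cdots c_n}=s_n\prod_{j=1}^n(1-x_j)\sum_{\pi:\ s_{\pi_1}=-s_n}\cG_{\pi,s}\prod_{m=1}^{n-1}\big[N_{R_m}+\theta(\pi_{m-1}\prec\pi_m)\big].\ }\label{RA}
\end{equation}
In every term the imaginary part of $z_j$ has the sign $s_j$, for all $j$ including $n$. Thus {\it the $RA$ indices fix the signs of the imaginary parts, and the real-time function is a thermally weighted sum over the orders of their magnitudes}.

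The weights have a simple meaning when the first $n-1$ legs are bosons with $\omega_j>0$. The series (\ref{series}) then converges at the physical energies, with weights $\prod_j(1-x_j)x_j^{q_j}$. This is the Gibbs distribution of $n-1$ independent oscillators, whose occupation numbers $q_j$ decide the order of the imaginary parts.

Now consider amputated functions. Amputation with free propagators, as in Ref.~[2], multiplies $G^{a_1\cdots a_n}$ by $\prod_j(-1)^{a_j+1}$ and by a polynomial in the momenta that is the same for all components. Hence Eq.~(\ref{RA}) holds for
\begin{equation}
\hat\Gamma^{c_1\cdots c_n}=\sum_{a_1,\dots,a_n}\Gamma^{a_1\cdots a_n}\prod_{j=1}^nx_j^{\,\theta(a_j>c_j)},
\end{equation}
with $\cG$ replaced by the amputated imaginary-time function $\Gamma(z)$.

The same is true with full propagators $D^{ab}$. Eq.~(\ref{contour}) for $n=2$ gives
\[
\sum_a(-1)^{a+1}x^{\theta(a>c)}D^{ab}=D_s\,x^{\theta(b>c)},\qquad s=(-1)^{c+1},
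\]
where $D_+$ and $D_-$ are the retarded and advanced continuations. From $G^{a_1\cdots a_n}=\sum_b\prod_jD_j^{a_jb_j}\,\Gamma^{b_1\cdots b_n}$ it follows that
\[
\hat G^{c_1\cdots c_n}=\prod_jD_{j,s_j}\,\hat\Gamma^{c_1\cdots c_n}.
\]
All terms in Eq.~(\ref{RA}) have the same signs $s_j$, so they contain the same factor $\prod_jD_{j,s_j}$. It can be cancelled wherever the $D_{j,\pm}$ are smooth and invertible.

Let us examine some cases with $k=1$. If all the $c_j$ are equal, the sum in Eq.~(\ref{RA}) is empty. This gives the two sum rules quoted as Eqs.~(12) and (13) in Ref.~[2]. For $n=2$ and $n=3$ we recover the known results [3--5]
\[
\hat G^{12}=(1-x_1)\cG_{+-},\qquad\hat G^{122}=(1-x_1)\cG_{+--},\qquad\hat G^{112}=(1-x_1x_2)\cG_{++-},
\]
where the subscripts are the signs of the $\epsilon_j$.

As an example for arbitrary $n\geq3$, take $c_1=c_n=1$ and $c_j=2$ for $j\in M=\{2,\dots,n-1\}$. Then $\hat G^{12\cdots21}=Z_1-x_nZ_2$. Raising all levels by two shows that $Z_1$ is $x_n$ times the series (\ref{series}) started at level 3. So $\hat G^{12\cdots21}$ is $-x_n$ times the part of the series whose lowest level is exactly 2. In this part $\ell_1=3+2q$ and $\ell_j=2+2q_j$, with $q,q_j\geq0$ and at least one $q_j=0$.

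The continuation depends only on the proper subset $B=\{j\in M:q_j>q\}$ of $M$, and we call it $\cG(B)$. In it, a sum $\epsilon_S$ with $S\subseteq I'$ is positive exactly when $1\in S\subseteq B\cup\{1\}$. Introduce the multiple discontinuities
\[
\Delta_A=\sum_{B\subseteq A}(-1)^{|A|-|B|}\cG(B),\qquad\mbox{so that}\qquad\cG(B)=\sum_{A\subseteq B}\Delta_A .
\]
The coefficient of $\Delta_A$ collects the terms with $q_j>q$ for all $j\in A$ and $q_j=0$ for some $j\in M\setminus A$. It equals
\[
-x_n\sum_{q\geq0}(1-x_1)\,x_1^{q+1}x_A^{q+1}\,(1-x_{M\setminus A}).
\]
Summing over $q$ and using $x_I=1$, we find
\begin{equation}
\hat G^{12\cdots21}=(1-x_1)\sum_{A\subsetneq M}\frac{1-x_1x_nx_A}{1-x_1x_A}\;\Delta_A .\label{twoR}
\end{equation}
For $n=4$ there are three terms: one continuation, and its discontinuities in $z_1+z_2$ and in $z_1+z_3$. This is the case treated in Refs.~[9--11,13]. For $n=5$ and $n=6$ there are 7 and 15 terms.

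\section{Two-point function reduction of amputated functions in the NJL model}
Divide the $n$ legs into $\kappa\geq2$ groups. We work with functions amputated by free propagators, and include the amputating polynomial in $T_F$. Fix an open set of energies outside the static hyperplanes. We will prove that {\it on this set the following three properties are equivalent}:
\begin{enumerate}
\item[(i)] The continuation $\Gamma_\epsilon$ depends on $\epsilon$ only through the signs of the $\epsilon_S$ for which $S$ is a union of groups.
\item[(ii)] On every contour, $\Gamma^{a_1\cdots a_n}=0$ unless the legs of each group lie on a common branch.
\item[(iii)] $T_F=0$ unless every block of $F$ is a union of groups.
\end{enumerate}
{\it When they hold, the remaining components obey all the formulas of a $\kappa$-point amputated function whose legs are the groups $B$, with thermal factors $x_B$.}

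Assume (i). In Eq.~(\ref{series}) take $g_a(j)=\delta_{aa_j}$ and $r=a_n$, so that $Z_r=\pm\Gamma^{a_1\cdots a_n}$. Let $B_0$ be the group containing $n$, and let $m_B$ be the lowest level in each other group $B$. The numbers $m_B$ determine all the signs named in (i). By Eq.~(\ref{tel}), the total weight of the terms with given $m_B$ is
\begin{equation}
g_r^{B_0\setminus\{n\}}\prod_{B\neq B_0}\big(g^B_{m_B}-g^B_{m_B+1}\big).\label{weight}
\end{equation}
If two legs of $B_0$ lie on different branches, the first factor vanishes. If two legs of another group $B$ do, then $g_m^B=0$ for every $m$. In either case, the weights of the continuations that share the signs named in (i) add up to zero for $0<|x_j|<1$. These weights are the rational functions in Eq.~(\ref{contour}), so they add up to zero at the physical energies as well. By (i) the continuations in each such class are equal, and (ii) follows.

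Property (ii) implies (iii), because each $T_F$ is a contour function. For $n=4$ the contour with $k=2$ already suffices. Indeed, a partition with two blocks fits on branches 3 and 1. A partition with more blocks has at most one block that is not a single leg, and Eq.~(\ref{KMS}) allows us to put that block on branch 1.

Finally assume (iii). Only ordered partitions made of whole groups survive in Eq.~(\ref{GRF}), which gives (i). Moreover, the right-hand sides of Eqs.~(\ref{antiT}) and (\ref{GRF}) depend on the numbers of blocks but not on their sizes. So Eqs.~(\ref{KMS}), (\ref{antiT}) and (\ref{GRF}) become the corresponding relations for $\kappa$ legs, with the other energies entering as parameters. This completes the proof.

Now take the four-fermion function of the NJL model, with the groups $\{1,2\}$ and $\{3,4\}$. Property (i) says that its 32 continuations take only two values $\Phi_\pm$, according to the sign of $\epsilon_1+\epsilon_2$. Whenever this is so, only the components $\Gamma^{aabb}$ survive. For $k=1$, Eq.~(\ref{contour}) with two legs gives
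\begin{equation}
\big(\Gamma^{aabb}\big)=
\begin{pmatrix}
(1+N)\Phi_+-N\Phi_-&-N(\Phi_+-\Phi_-)\\[2pt]
-(1+N)(\Phi_+-\Phi_-)&N\Phi_+-(1+N)\Phi_-
\end{pmatrix},\label{matrix}
\end{equation}
where $N=1/(e^{\beta(\omega_1+\omega_2)}-1)$. This is the thermal matrix of an amputated bosonic two-point function.

The bubble chain in one channel is the leading term in $1/N_c$ for the corresponding color structure. In imaginary time it depends on the energies only through $z_1+z_2$, so it satisfies (i). Eq.~(\ref{matrix}) then gives the reduction of Ref.~[2] and the agreement of the two formalisms, without evaluation of a loop integral. More generally, $\Phi_\pm$ may depend on all the momenta and need not come from a bubble chain. On the other hand, any discontinuity in a single external energy or in a crossed channel destroys the reduction on the contour with two folds. The real-time functions are then given by Eqs.~(\ref{contour}) and (\ref{RA}).

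We note that the equality of the indices within each pair is a property of the contour basis. It does not survive a transformation of the individual fermion legs. Under (i), Eq.~(\ref{twoR}) gives
\begin{equation}
\hat\Gamma^{1221}=(1-x_1x_4)\,\Phi_-+(1-x_1)\,\frac{1-x_1x_2x_4}{1-x_1x_2}\,(\Phi_+-\Phi_-),
\end{equation}
which is nonzero in general. Such components are not contained in the transformed $2\times2$ matrix of Ref.~[2]. They are needed when the bubble chain is attached to fermion propagators in the $RA$ basis.

\section{Conclusions}
Using the KMS condition, we have inverted the relation between products of time-ordered products and the continuations of the imaginary-time function, for any number of legs and time folds. In the $RA$ basis the answer is the single permutation sum (\ref{RA}). Its coefficients are products of Bose and Fermi factors, and it holds equally for amputated functions. The continuations that occur form a basis, so their coefficients are unique. We have also shown that the real-time functions on all contours reduce to those of fewer legs exactly when the imaginary-time function has no discontinuity separating the legs to be merged. The agreement of the two formalisms found in Ref.~[2] for the NJL bubble chain is thereby extended to exact $n$-point functions. Terms supported on the static hyperplanes are not determined by our formula, and for them the procedure of Ref.~[13] is still required.

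\end{document}
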